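\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{THMs}{Theorem}[section]
\newtheorem{COR}{Corollary}
\newtheorem{LEM}{Lemma}
\newtheorem{CLA}{Claim}
\newtheorem{QUE}{Question}

\newcommand{\oC}{\overset{\rightharpoonup}{C}}
\newcommand{\iC}{\overset{\leftharpoonup}{C}}
\newcommand{\oZ}{\overset{\rightharpoonup}{Z}}
\newcommand{\iZ}{\overset{\leftharpoonup}{Z}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\begin{document}
\title{Hamiltonicity of $1$-tough $k$-connected $(P_2\cup kP_1)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Ota and Sanka asked whether every $1$-tough $k$-connected graph with no induced $P_2\cup kP_1$ is hamiltonian or is the Petersen graph. This was known for $k\le 3$, and for larger $k$ under extra hypotheses on the degrees or on the order. We prove it for all $k$. More strongly, for $k\ge 4$, every $1$-tough $(k-1)$-connected $(P_2\cup kP_1)$-free graph with minimum degree at least $k$ is hamiltonian, and the connectivity here is best possible. We also show that for $k\ge 4$, a $k$-connected $(P_2\cup kP_1)$-free graph with $n$ vertices and independence number $\alpha$ has circumference exactly $\min\{n,2n-2\alpha\}$.

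\section{Introduction}

All graphs in this paper are finite and simple. For a vertex $v$ of a graph $G$, we write $N_G(v)$ for its neighborhood and $d_G(v)$ for its degree, and we put $N_G[v]=N_G(v)\cup\{v\}$. For $S\subseteq V(G)$, the set $N_G(S)$ consists of the vertices outside $S$ that have a neighbor in $S$. We write $u\sim v$ when $u$ and $v$ are adjacent. The minimum degree, the independence number and the number of components of $G$ are $\delta(G)$, $\alpha(G)$ and $c(G)$. The \emph{circumference} of $G$ is the length of a longest cycle. Two vertex sets or subgraphs are \emph{remote} if they share no vertex and no edge runs between them. The graph $P_2\cup kP_1$ consists of one edge and $k$ isolated vertices, and $G$ is \emph{$(P_2\cup kP_1)$-free} if it has no induced copy of this graph. Equivalently, no edge of $G$ is remote from an independent set of size $k$.

Following Chv\'atal~\cite{Ch}, we call $G$ \emph{$t$-tough} if every set $S$ whose removal disconnects $G$ has at least $t\cdot c(G-S)$ vertices. Hamiltonian graphs are $1$-tough, and Chv\'atal conjectured that some fixed toughness is also sufficient for hamiltonicity. No value below $\frac94$ suffices in general~\cite{BBV}. It is therefore of interest to find classes of graphs in which the necessary condition of being $1$-tough is already sufficient; see~\cite{BBS,LBZ}. A classical example arises just beyond the range of the Chv\'atal--Erd\H{o}s Theorem.

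\begin{THMs}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{thm:CE}
Let $k\ge 2$. Every $k$-connected graph $G$ with $\alpha(G)\le k$ is hamiltonian.
\end{THMs}

\begin{THMs}[Bigalke and Jung~\cite{BJ}]\label{thm:BJ}
Let $k\ge 4$. Every $1$-tough $(k-1)$-connected graph $G$ with $\alpha(G)\le k$ is hamiltonian or is the Petersen graph.
\end{THMs}

A graph with $\alpha(G)\le k$ is $(P_2\cup kP_1)$-free, whereas a $(P_2\cup kP_1)$-free graph can have arbitrarily large independence number. Shi and Shan~\cite{SS} proved that $4$-tough $2k$-connected $(P_2\cup kP_1)$-free graphs are hamiltonian for $k\ge 4$, and conjectured that toughness $1$ is enough. Their conjecture was proved by Xu, Li and Zhou~\cite{XLZ} and, in the following stronger form, by Ota and Sanka.

\begin{THMs}[Ota and Sanka~\cite{OS}]\label{thm:OS}
Let $k\ge 2$. Every $1$-tough $k$-connected $(P_2\cup kP_1)$-free graph $G$ with $\delta(G)\ge \frac{3(k-1)}{2}$ is hamiltonian or is the Petersen graph.
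\end{THMs}

The degree hypothesis follows from the connectivity when $k\le 3$. Ota and Sanka asked whether it is ever needed.

\begin{QUE}[Ota and Sanka~\cite{OS}]\label{que}
Let $k\ge 2$. Is every $1$-tough $k$-connected $(P_2\cup kP_1)$-free graph either hamiltonian or the Petersen graph?
\end{QUE}

Hu, Wang and Shen~\cite{HWS} obtained a version of Theorem~\ref{thm:OS} with a Fan-type degree condition. Recently, Sanka~\cite{Sa} answered Question~\ref{que} affirmatively for graphs whose order is large in terms of $k$. The hypotheses of our main result are modelled on his theorem, but there is no restriction on the order.

\begin{THM}\label{main}
Let $k\ge 4$, and let $G$ be a $1$-tough $(k-1)$-connected $(P_2\cup kP_1)$-free graph. If $\delta(G)\ge k$, then $G$ is hamiltonian.
\end{THM}

A $k$-connected graph has minimum degree at least $k$. So Theorem~\ref{main}, together with Theorem~\ref{thm:OS} for $k\le 3$, settles Question~\ref{que}.

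\begin{COR}
For every $k\ge 2$, every $1$-tough $k$-connected $(P_2\cup kP_1)$-free graph is hamiltonian or is the Petersen graph.
\end{COR}

For $k$-connected graphs our argument needs no toughness at all, and it determines the circumference.

\begin{THM}\label{circ}
Let $k\ge 4$, and let $G$ be a $k$-connected $(P_2\cup kP_1)$-free graph on $n$ vertices. Then the circumference of $G$ equals $\min\{n,\,2n-2\alpha(G)\}$. In particular, $G$ is hamiltonian if and only if $\alpha(G)\le \frac n2$.
\end{THM}

The connectivity in Theorem~\ref{main} cannot be lowered, however large the minimum degree is. Take $k$ disjoint large complete graphs, choose one vertex in each of three of them, and add a triangle on the chosen vertices. Let $G$ be the join of this graph with a clique $S$ of size $k-2$. Then $G$ is $(k-2)$-connected and $\alpha(G)=k$. Every cutset contains $S$, and cutsets of size $k-2$, $k-1$ and at least $k$ leave at most $k-2$, $k-1$ and $k$ components, respectively. Hence $G$ is $1$-tough. But $G-S$ has $|S|$ components, one of which has no hamiltonian path, so $G$ is not hamiltonian.

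The Petersen graph shows that both theorems fail for $k=3$, and that the degree hypothesis of Theorem~\ref{main} is needed for $k=4$. We do not know whether that hypothesis is needed for $k\ge 5$.

Our method comes from Shan's proof of an Ore-type theorem for tough graphs~\cite{Shan}, which builds on work of Bauer, Broersma, van den Heuvel and Veldman~\cite{BBHV}. One reroutes an extremal cycle through an outside component, gives up a short piece of the cycle in doing so, and then inserts the lost vertices elsewhere. This shows that whole pieces following the neighbors of the component are pairwise remote, and toughness is applied to those pieces. In~\cite{Shan} the insertions are supplied by large degrees. We have no such degrees. Instead, the forbidden subgraph makes the pieces cliques, and we use this to show that only isolated vertices lie outside a longest cycle. We then show that giving up just two adjacent vertices in a rerouting already leads to a contradiction. This is where the Petersen graph is excluded. It allows us to count two non-adjacencies in each segment of the cycle rather than one, which is what Question~\ref{que} requires. We also use insertible vertices in the spirit of Ainouche~\cite{Ai}, and an elementary property of independent sets (Lemma~\ref{lem:free}) of the kind used in~\cite{OS,XLZ}.

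Section 2 contains the rerouting lemmas and the reduction to dominating cycles. Theorems~\ref{main} and~\ref{circ} are proved in Section 3. The proofs do not depend on Theorems~\ref{thm:CE}--\ref{thm:OS}.

\section{Preliminary results}

Every cycle comes with an orientation. For a vertex $v$ of a cycle $C$, its successor and predecessor are $v^+$ and $v^-$, and $v^{++}=(v^+)^+$. For $X\subseteq V(C)$ we put $X^+=\{v^+: v\in X\}$ and $X^-=\{v^-: v\in X\}$. The path of $C$ from $u$ to $v$ along the orientation is $u\oC v$, and the path from $u$ to $v$ against the orientation is $u\iC v$. We call $C$ \emph{maximal} if $V(C)$ is not a proper subset of the vertex set of a cycle, and \emph{dominating} if $G-V(C)$ has no edge. Longest cycles are maximal.

The following notation is used whenever $C$ is a maximal cycle and $H$ is a component of $G-V(C)$ with $d\ge 2$ neighbors on $C$. Let $W=\{x_1,\ldots,x_d\}$ be the set of these neighbors, listed along $\oC$, with indices taken modulo $d$. For $i\ne j$, let $x_iHx_j$ denote a path from $x_i$ to $x_j$ whose interior is nonempty and lies in $H$. By maximality, no two vertices of $W$ are consecutive on $C$. Put
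\[
a_i=x_i^+,\qquad b_i=x_{i+1}^-,\qquad S_i=V(a_i\oC b_i),\qquad T_i=V(a_i^+\oC x_{i+1}),
\]
and let $A=\{a_1,\ldots,a_d\}$ and $B=\{b_1,\ldots,b_d\}$. The sets $S_i$ are the \emph{segments}. Note that $A,T_1,\ldots,T_d$ partition $V(C)$. For an index $s$, we order the indices by
\[
s+1\ <_s\ s+2\ <_s\ \cdots\ <_s\ s-1\ <_s\ s .
\]
Reversing the orientation of $C$ exchanges the roles of $A$ and $B$.

The first lemma collects standard reroutings. We record the cycles because we will modify them later.

\begin{LEM}\label{lem:cross}
With the notation above, the following statements hold.
\begin{enumerate}[(a)]
\item The set $A$ is independent, and no component of $G-V(C)$ has two neighbors in $A$. The same is true of $B$.
\item If $v,v^+\in T_s$, $v\sim a_i$ and $v^+\sim a_j$, then $j\le_s i$.
\item If $v,v^+\in S_s$, $v\sim b_g$ and $v^+\sim b_h$, where $g,h\ne s$, then $h\le_s g$.
\item If $v,v^+\in S_s$, $v\sim b_h$ and $v^+\sim a_j$, where $h,j\ne s$, then $h<_s j$.
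\item If $a_r\sim b_h$, where $h\ne r$, and $i\le_r h$, then $x_r\not\sim a_i$.
\end{enumerate}
\end{LEM}

\begin{proof}
If a statement fails, then the corresponding cycle below contains $V(C)$ and a vertex of $H$, contrary to maximality. In (a), $P$ is the edge $a_ia_j$ or a path through a component of $G-V(C)$. That component is not $H$, since $A\cap W=\emptyset$.
\begin{align*}
&\text{(a)}\quad x_iHx_j\iC a_iPa_j\oC x_i;\\
&\text{(b)}\quad v^+\oC x_iHx_j\iC a_i\,v\iC a_j\,v^+ && \text{if } i<_s j;\\
&\text{(c)}\quad v\,b_g\iC v^+\,b_h\iC x_{g+1}Hx_{h+1}\oC v && \text{if } g<_s h;\\
&\text{(d)}\quad v^+\oC x_jHx_{h+1}\oC v\,b_h\iC a_j\,v^+ && \text{if } j\le_s h;\\
&\text{(e)}\quad x_r\,a_i\oC b_h\,a_r\oC x_iHx_{h+1}\oC x_r .
\end{align*}
The assertion about $B$ follows by reversing the orientation.
\end{proof}

In the next lemma, a piece of the cycle is given up and then inserted again.

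\begin{LEM}\label{lem:insert}
Suppose that $z\in T_i$ is adjacent to $a_j$, where $j\ne i$. Let $K$ be a clique of $G-V(H)$ such that $K\cap V(C)=V(a_i\oC z^-)$ and $a_j$ has no neighbor in $K$. Call a vertex of $K$ \emph{insertible} if it is adjacent to both ends of some edge of $C-K$. Then
\begin{enumerate}[(a)]
\item some vertex of $K$ is not insertible;
\item there is no edge $vv^+$ of $C-K$ with $u\sim v$ and $u'\sim v^+$ for distinct $u,u'\in K$.
\end{enumerate}
\end{LEM}

\begin{proof}
The cycle $C^*=z\oC x_jHx_i\iC a_j\,z$ avoids $K$ and contains $V(C)\setminus K$ and a vertex of $H$. It uses every edge of $C-K$ except $x_ja_j$, and hence every edge of $C-K$ both of whose ends have a neighbor in $K$. If (a) fails, assign to each vertex of $K$ an edge that witnesses its insertibility. The vertices assigned to one edge form a clique, so they can be inserted together into that edge of $C^*$. If (b) fails, insert into $vv^+$ a hamiltonian path of $G[K]$ from $u$ to $u'$. In both cases the new cycle contradicts the maximality of $C$.
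\end{proof}

\begin{LEM}\label{lem:free}
Let $X$ be an independent set of size at least $k$ in a $(P_2\cup kP_1)$-free graph, and let $I$ be the set of all vertices with no neighbor in $X$. Then $I$ is an independent set containing $X$, and each vertex outside $I$ has at most $k-1$ non-neighbors in $I$.
\end{LEM}

\begin{proof}
An edge inside $I$ would be remote from $X$. A vertex $v\notin I$ has a neighbor $u\in I$, and the edge $uv$ is remote from the set of non-neighbors of $v$ in $I$.
\end{proof}

We now reduce Theorem~\ref{main} to the study of dominating cycles.

\begin{LEM}\label{lem:dom}
Let $k\ge 4$, and let $G$ be a $1$-tough $(k-1)$-connected $(P_2\cup kP_1)$-free graph with $\delta(G)\ge k$. Then every maximal cycle of $G$ is dominating.
\end{LEM}

\begin{proof}
Suppose that $C$ is maximal and that a component $H$ of $G-V(C)$ has an edge. Let $R=V(G)\setminus (V(H)\cup W)$. The set $W$ separates $H$ from $A$, so $d\ge k-1$. The set $R$ is remote from $H$ and contains $A$, so $d\le\alpha(G[R])\le k-1$. Thus
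\[
d=\alpha(G[R])=k-1\ge 3 .
\]
In particular, each vertex of $R\setminus A$ has a neighbor in $A$, and each vertex of $R\setminus B$ has a neighbor in $B$. So the set $\iota(v)=\{i: v\sim a_i\}$ is nonempty for every $v\in T_1\cup\cdots\cup T_d$.

Let $D_i$ be the set of vertices of $R$ that neither belong to $A\setminus\{a_i\}$ nor have a neighbor in it. Then $a_i\in D_i$, and $D_i$ is a clique because $\alpha(G[R])=d$. Let $z_i$ be the first vertex of $a_i\oC x_{i+1}$ outside $D_i$, and put
\[
K_i=V(a_i\oC z_i^-)\cup (D_i\setminus V(C)).
\]
The vertex $z_i$ has a neighbor $a_j$ with $j\ne i$; if $z_i=x_{i+1}$, take $j=i+1$. So Lemma~\ref{lem:insert} applies to $K_i$. By Lemma~\ref{lem:cross}(a), every vertex of $R\setminus V(C)$ lies in exactly one $K_i$.

Call $u\in K_i$ \emph{free} if at least one of the following holds:
\begin{enumerate}[({F}1)]
\item $z_i$ has a neighbor in $K_i\setminus\{u\}$;
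\item every vertex of $K_i\setminus\{u\}$ is insertible.
\end{enumerate}
Let $U_i$ be the set of free vertices of $K_i$. Only $z_i^-$ can violate (F1). So either $U_i=K_i$, or else $U_i=K_i\setminus\{z_i^-\}$ and $z_i$ has no neighbor in $U_i$. In both cases $U_i$ has a vertex that is not insertible: by Lemma~\ref{lem:insert}(a) in the first case, and because $z_i^-$ violates (F2) in the second.

\step{1}{Let $u\in U_i$. Then all neighbors of $u$ lie in $V(C)\cup K_i$. Moreover, if $u\sim v\in T_s\setminus K_i$ and $w\in T_s\setminus K_i$, then every $j\in\iota(w)$ satisfies $j\le_s i$ when $w$ comes after $v$ in $T_s$, and $j\ge_s i$ when $w$ comes before $v$.}

Since the sets $\iota(w)$ are nonempty, Lemma~\ref{lem:cross}(b) reduces the second assertion to the case $w\in\{v^-,v^+\}$. Suppose that it fails for such a vertex $w$ and some $j\in\iota(w)$, or that $u$ has a neighbor $v\in K_j\setminus V(C)$ with $j\ne i$. Then the construction for Lemma~\ref{lem:cross}(b) or (a), respectively, gives a cycle in $G+va_i$ that contains $V(C)$ and a vertex of $H$. This cycle contains the path $va_i\oC z_i$ and has no other vertex in $K_i$. It uses every edge of $C-K_i$ except $x_ja_j$ and, in the first case, $vw$.

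If $u$ satisfies (F1), replace $va_i\oC z_i$ by a path that starts with $vu$, runs through all of $K_i$, and ends at $z_i$. Otherwise $u=z_i^-$ and (F2) holds. We then replace $va_i\oC z_i$ by $vuz_i$ and insert the other vertices of $K_i$, as in Lemma~\ref{lem:insert}. These insertions do not need $x_ja_j$, since $a_j$ has no neighbor in $K_i$. They do not need $vw$, by Lemma~\ref{lem:insert}(b). Either way we get a cycle of $G$ that contradicts the maximality of $C$.

\step{2}{The following statements hold for every $i$.
\begin{enumerate}[(i)]
\item No vertex of $T_i\setminus (K_i\cup\{z_i\})$ has a neighbor in $U_i$.
\item Let $s\ne i$. If $u\sim v$ and $u'\sim v'$, where $u,u'\in U_i$ and $v,v'$ are distinct vertices of $T_s$, then $u=u'$ and $vv'\in E(C)$.
\item For every $s\ne i$, the set $U_i$ has a neighbor in $T_s$.
\end{enumerate}}

The set $\iota(z_i)$ contains some $j<_i i$, so (i) follows from Step 1. For (ii), let $v$ come before $v'$. If $v'\ne v^+$, then $v^+\in R$, and $\iota(v^+)=\{i\}$ by Step 1. Thus $v^+\in D_i$, so $v^+$ is adjacent to all of $K_i$. As $u\sim v$, this contradicts Lemma~\ref{lem:insert}(a) if $|K_i|=1$ and Lemma~\ref{lem:insert}(b) otherwise. Hence $v'=v^+$, and then $u=u'$ by Lemma~\ref{lem:insert}(b).

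For (iii), consider any $s\ne i$ such that $U_i$ has a neighbor in $T_s$. If there is only one such neighbor, call it $y_s$. Otherwise, by (ii), all edges between $U_i$ and $T_s$ have the same end in $U_i$, and this end is insertible; call it $y_s$. By (i), every insertible vertex of $U_i$ is one of the vertices $y_s$. Finally, let $y_i=z_i$ if $U_i=K_i$, and $y_i=z_i^-$ otherwise. Let $U^*$ be the nonempty set of non-insertible vertices of $U_i$. Every vertex of $N_G(U^*)$ is one of the vertices just chosen, and $N_G(U^*)$ separates $U^*$ from $H$. As $G$ is $d$-connected, $y_s$ must be defined for all $d$ indices $s$. This proves (iii).

\step{3}{We have $V(G)=V(C)\cup V(H)$.}

Otherwise $K_i\setminus V(C)\ne\emptyset$ for some $i$. The vertices of this set are adjacent to $a_i$. By maximality, they are adjacent to neither $x_i$ nor $a_i^+$, and they are not insertible. Hence $z_i=a_i^+$, the vertex $a_i$ is not free, and $U_i=K_i\setminus V(C)$. By Step 2(iii), some $u\in U_i$ has a neighbor $v\in T_{i-1}$, and $v\ne x_i$. Since $i$ is the least index for $<_{i-1}$, Step 1 gives $v^+\sim a_i$. This contradicts Lemma~\ref{lem:insert}(b).

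\medskip
Thus $K_i$ and $U_i$ are initial parts of $S_i$. For a non-insertible vertex $u\in U_i$, let $\mu(u)$ be the number of indices $s\ne i$ such that $u$ has no neighbor in $T_s$. By Step 2, the neighbors of $u$ are the other vertices of $U_i$, possibly $y_i$, and at most one vertex from each $T_s$ with $s\ne i$. So $d+1=k\le d_G(u)\le |U_i|+(d-1)-\mu(u)$, that is,
\begin{equation}\label{eq:mu}
\mu(u)\le |U_i|-2 .
\end{equation}
In particular $|U_i|\ge 2$. Suppose that some $u\in U_i$ satisfies (F2). Then $u$ is not insertible, and each of the other $|U_i|-1$ vertices of $U_i$ equals $y_s$ for an index $s$ counted by $\mu(u)$. This contradicts~\eqref{eq:mu}. Hence every free vertex satisfies (F1), and so
\begin{equation}\label{eq:reroute}
\text{for each $u\in U_i$ there is a path from $u$ to $z_i$ with vertex set $V(a_i\oC z_i)$.}
\end{equation}

Reversing the orientation gives cliques $D_i'$ and $K_i'$ containing $b_i$, which correspond to $D_i$ and $K_i$. The set $K_i'$ is a terminal part of $S_i$, and $|K_i'|\ge 2$.

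\step{4}{We have $U_i\cap K_i'\ne\emptyset$ for every $i$.}

Suppose not. Then $b_i,b_i^-\notin U_i$, and so $b_i\notin K_i$. If $z_i\neq b_i$, then $b_i$ has no neighbor in $U_i$ by Step 2(i). If $z_i=b_i$, the same holds because $z_i^-$ is not free. So for $v\in U_i$, the set $\beta(v)=\{g: v\sim b_g\}$ is nonempty and does not contain $i$.

Take minima and maxima with respect to $<_i$, and let $v,v^+\in U_i$. By Lemma~\ref{lem:cross}(c), $\max\beta(v^+)\le_i\min\beta(v)$. If $\beta(v)$ and $\beta(v^+)$ share an index $g$, then neither of them equals $\{g\}$. Indeed, otherwise one of $v,v^+$ lies in $D_g'$ and is adjacent to all of $K_g'$, while the other is adjacent to $b_g$; this contradicts Lemma~\ref{lem:insert}(b) for $K_g'$. It follows that both $\min\beta(v)$ and $\max\beta(v)$ strictly decrease as $v$ moves forward in $U_i$.

Let $u\in U_i$ be non-insertible. For $u'\in U_i\setminus\{u\}$, let $g(u')=\min\beta(u')$ if $u'$ comes after $u$, and $g(u')=\max\beta(u')$ otherwise. These $|U_i|-1$ indices are distinct, and none is in $\beta(u)$. For $g=g(u')$, we have $b_g\ne a_g$ because $u'\in D_i$, and thus $b_g\in T_g$. By Step 2(ii), $u$ has no neighbor in $T_g$. Hence $\mu(u)\ge |U_i|-1$, contradicting~\eqref{eq:mu}.

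\step{5}{Every edge between two different segments has the form $a_rb_h$.}

By Step 4, $S_i=K_i\cup K_i'$, and by Step 2(i), $K_i'\setminus K_i\subseteq\{z_i\}$. Thus $S_i\setminus\{b_i\}\subseteq K_i$, and symmetrically $S_i\setminus\{a_i\}\subseteq K_i'$. Let $M_i=S_i\setminus\{a_i,b_i\}$. We claim that $M_i\subseteq U_i$. If $u\in M_i$ were not free, then $z_i=b_i$, and $u$ would be the only neighbor of $b_i$ in $K_i$. This would give $K_i\cap K_i'=\{u\}$, contrary to Step 4.

Let $j\ne i$. As $M_i\subseteq D_i\cap D_i'$, neither $a_j$ nor $b_j$ has a neighbor in $M_i$. If $u\in M_i$ were adjacent to $u'\in M_j$, then by~\eqref{eq:reroute} we could use $uu'$ in place of $a_ia_j$ in the cycle for Lemma~\ref{lem:cross}(a). So $M_i$ is remote from $S_j$. Since $A$ and $B$ are independent, Step 5 follows.

\medskip
If $S_1,\ldots,S_d$ were pairwise remote, then $c(G-W)=d+1>|W|$, contradicting the toughness of $G$. So $a_r\sim b_h$ for some $h\ne r$. Then $b_h\notin K_h$, so the cycle for Lemma~\ref{lem:cross}(e) can be modified by~\eqref{eq:reroute}. This shows that
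\begin{equation}\label{eq:e}
\text{if $a_r\sim b_h$ with $h\ne r$, then $x_r$ has no neighbor in $U_i$ for any $i\le_r h$.}
\end{equation}
Since $d\ge 3$, Step 2(iii) gives an edge between $U_{r+1}$ and $T_{r-1}$. By~\eqref{eq:e} it does not end at $x_r$, so by Step 5 it is $a_{r+1}b_{r-1}$. Repeating the argument around $C$, we obtain $a_i\sim b_{i-2}$ for all $i$.

In particular, $b_1\notin K_1$ and $a_1\notin K_1'$. So $z_1=b_1$ and $M_1=K_1\cap K_1'\ne\emptyset$. By Step 2(i), $x_2$ has no neighbor in $M_1$, and by symmetry neither does $x_1$. For $r\notin\{1,2\}$ we have $1\le_r r-2$, so $x_r$ has no neighbor in $M_1$ by~\eqref{eq:e}. Therefore $\{a_1,b_1\}$ separates $M_1$ from $H$. This is impossible, as $G$ is $3$-connected.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{circ}}

Let $G$ be an $n$-vertex graph satisfying the hypotheses of one of the two theorems. Then $\delta(G)\ge k\ge 4$, and every maximal cycle of $G$ is dominating. For Theorem~\ref{main} this is Lemma~\ref{lem:dom}. For Theorem~\ref{circ} it holds because every component $H$ outside a maximal cycle is remote from the independent set $A$, which has size at least $k$.

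Let $\ell$ be the circumference of $G$. An independent set contains at most half of the vertices of any cycle, so $\ell\le\min\{n,2n-2\alpha(G)\}$. We assume that $\ell<n$, and show that
\begin{equation}\label{eq:goal}
2\alpha(G)\ge 2n-\ell .
\end{equation}
This proves Theorem~\ref{circ}. It also proves Theorem~\ref{main}: it gives $\alpha(G)>\frac n2$, and then the complement of a maximum independent set shows that $G$ is not $1$-tough.

A \emph{configuration} is a pair $(C,x)$, where $C$ is a longest cycle and $x\in V(G)\setminus V(C)$. As $C$ is dominating, $x$ forms a component $H$ of $G-V(C)$. We use the notation of Section 2 for $C$ and $H$, so $d=d_G(x)\ge k$. Let $I_A$ be the set of vertices with no neighbor in $A\cup\{x\}$, and let $I_B$ be the set of vertices with no neighbor in $B\cup\{x\}$. By Lemma~\ref{lem:free}, $I_A$ and $I_B$ are independent.

\begin{CLA}\label{cl:basic}
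In every configuration, the following statements and their mirror images hold.
\begin{enumerate}[(1)]
\item Each vertex outside $I_A$ has at most $k-1$ non-neighbors in $I_A$, and hence at least two neighbors in $A\cup\{x\}$.
\item $V(G)\setminus V(C)\subseteq I_A$.
\item Each $a_i^+$ has a neighbor in $A\setminus\{a_i\}$, and no vertex of $A$ is adjacent to two consecutive vertices of $C$.
\item Let $Q$ be a subpath of $a_s^+\oC x_{s+1}$ that avoids $I_A$. If $v$ comes before $w$ on $Q$, $v\sim a_i$ and $w\sim a_j$, then $j<_s i$. In particular, each $a_i$ has at most one neighbor on $Q$.
\end{enumerate}
\end{CLA}

\begin{proof}
Statement (1) follows from Lemma~\ref{lem:free}, and (2) follows from (1) and Lemma~\ref{lem:cross}(a). If $a_i^+=x_{i+1}$, then $a_i^+\sim a_{i+1}$. Otherwise $a_i^+\not\sim x$, and $a_i^+$ has two neighbors in $A$ by (1). Lemma~\ref{lem:insert}(a) with $K=\{a_i\}$ now gives (3). For consecutive $v$ and $w$, statement (4) follows from Lemma~\ref{lem:cross}(b) and (3). The general case follows because every vertex of $Q$ has a neighbor in $A$.
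\end{proof}

Call an edge $pq$ \emph{removable} if $G-\{p,q\}$ has a cycle of length $\ell-1$. The next two claims show that there is no such edge.

\begin{CLA}\label{cl:two}
Let $pq$ be removable. Then $d_G(q)=k$, and $p$ has exactly two neighbors outside $N_G[q]$. Moreover, there is a configuration $(C,q)$ with $p\in V(C)$ in which these two neighbors are $p^-$ and $p^+$.
\end{CLA}

\begin{proof}
Let $Z$ be a cycle of length $\ell-1$ in $G-\{p,q\}$. In this proof, successors and predecessors are taken on $Z$, and $Z(u,v)$ is the set of interior vertices of $u\oZ v$. Let $N_p$ and $N_q$ be the sets of neighbors of $p$ and $q$ on $Z$, and let $N=N_p\cup N_q$.

No two vertices of $N$ are consecutive on $Z$. If one were in $N_p$ and the other in $N_q$, we would get a cycle of length $\ell+1$. If both were in $N_p$, say, then inserting $p$ between them would give a configuration with outside vertex $q$. In it, the successor of $p$ would violate Claim~\ref{cl:basic}(3). Therefore $N^+\cup N^-$ is remote from $pq$. Also,
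\begin{equation}\label{eq:pq}
w^+\not\sim u^+\quad\text{for all distinct $w\in N_p$ and $u\in N_q$,}
\end{equation}
since otherwise $wpqu\iZ w^+u^+\oZ w$ is a cycle of length $\ell+1$.

A \emph{$p$-pair} is a pair $\{w,w'\}\subseteq N_p$ with $w^+\sim w'^+$, and a \emph{$q$-pair} is defined in the same way. By~\eqref{eq:pq}, a $p$-pair is disjoint from $N_q$. It yields the longest cycle
\[
C_{w,w'}=wpw'\iZ w^+w'^+\oZ w
\]
with vertex set $V(Z)\cup\{p\}$.

We show that both kinds of pairs exist. The cycle $Z$ is not dominating, so it is not maximal. Thus some longest cycle $C_0$ consists of $V(Z)$ and one more vertex. As $C_0$ is dominating, this vertex is $p$ or $q$; say it is $p$. Then $N_G(q)\subseteq V(C_0)$, so $|N_q|\ge k-1$. A vertex $w$ next to $p$ on $C_0$ lies in $N_p\setminus N_q$. The set $N_q^+\cup\{w^+\}$ has size at least $k$ and is remote from $pq$, so it is not independent. By~\eqref{eq:pq}, there is a $q$-pair. This pair yields a longest cycle on $V(Z)\cup\{q\}$, and the same argument now shows that $|N_p|\ge k-1$ and that there is a $p$-pair.

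Let $\{w,w'\}$ be any $p$-pair, and put $Y_1=N_q\cap Z(w,w')$ and $Y_2=N_q\cap Z(w',w)$. The sets
\begin{equation}\label{eq:Y}
Y_1^-\cup Y_2^+\qquad\text{and}\qquad Y_1^+\cup Y_2^-
\end{equation}
are the sets of successors and of predecessors of $N_q$ on $C_{w,w'}$. By Lemma~\ref{lem:cross}(a), they are independent sets of size $|N_q|$. As they are remote from $pq$, we get $|N_q|=k-1$ and $d_G(q)=k$. We also see that $G[N_q^+]$ is bipartite, with parts $Y_1^+$ and $Y_2^+$. Symmetrically, $|N_p|=k-1$ and $G[N_p^+]$ is bipartite.

Let $F=N_p\cap N_q$, $W_p=N_p\setminus F$ and $W_q=N_q\setminus F$, and let $m=|W_p|=|W_q|$. Then $m\ge 2$. It remains to prove that $m=2$, for then $(C_{w,w'},q)$ is the required configuration. By~\eqref{eq:pq},
\[
|F|+\alpha(G[W_p^+])+\alpha(G[W_q^+])=\alpha(G[N^+])\le k-1=|F|+m .
\]
Both $G[W_p^+]$ and $G[W_q^+]$ are bipartite graphs of order $m$, so both have independence number exactly $\frac m2$. By K\H{o}nig's Theorem, $G[W_p^+]$ has a perfect matching. It therefore suffices to show that there are no two disjoint $p$-pairs.

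Say that $t\in W_p$ is \emph{linked} to $u\in N_q$ if $t^+=u^-$ or $t^+\sim u^-$. Links have the following two properties.
\begin{enumerate}[({L}1)]
\item For every $p$-pair $\{w,w'\}$, every $t\in W_p$ is linked to a vertex of $Z(w,w')$ and to a vertex of $Z(w',w)$.
\item If $t_1$ is linked to $u_1$ and $t_2$ is linked to $u_2$, then $t_1,t_2,u_1,u_2$ are not four distinct vertices in this order along $\oZ$.
\end{enumerate}
For (L1), note that each set in~\eqref{eq:Y} is a largest independent set remote from $pq$. So each of them contains $t^+$ or a neighbor of $t^+$. Since $t\notin N_q$, it follows from~\eqref{eq:pq} that such a vertex is not in $N_q^+$. Hence $t$ is linked to a vertex of $Y_1$ and to a vertex of $Y_2$. If (L2) fails, then $t_1^+\ne u_1^-$ and $t_2^+\ne u_2^-$, because no two vertices of $N$ are consecutive. Then
\[
t_1^+\oZ t_2\,p\,t_1\iZ u_2\,q\,u_1\oZ u_2^-\,t_2^+\oZ u_1^-\,t_1^+
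\]
is a cycle of length $\ell+1$, a contradiction.

Suppose that there are two disjoint $p$-pairs, and list their vertices as $t_1,t_2,t_3,t_4$ along $\oZ$, with indices modulo $4$. If the pairs do not cross, we may assume that they are $\{t_2,t_3\}$ and $\{t_4,t_1\}$. By (L1), $t_1$ is linked to a vertex of $Z(t_2,t_3)$ and $t_2$ is linked to a vertex of $Z(t_4,t_1)$. This contradicts (L2).

So the pairs are $\{t_1,t_3\}$ and $\{t_2,t_4\}$. By (L1), each $t_i$ is linked to some $u_i\in Z(t_{i+1},t_{i+3})$. By (L2), $u_{i+1}$ does not come after $u_i$ on $t_{i+1}\oZ t_i$. Hence $u_i,u_{i+1}\in Z(t_{i+2},t_{i+3})$. Taking $i=1$ and $i=2$ gives $u_2\in Z(t_3,t_4)\cap Z(t_4,t_1)$, which is impossible.
\end{proof}

\begin{CLA}\label{cl:none}
No edge of $G$ is removable.
\end{CLA}

\begin{proof}
We first prove the following statement about a configuration with $d=k$.
\begin{itemize}
\item[$(*)$] \emph{If $a_r\notin I_B$, $T_{r-1}\cap I_A=\emptyset$, and $a_{r+1}$ has at most one neighbor in each $T_s$, then $a_{r+1}\sim b_{r-1}$.}
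\end{itemize}
By Claim~\ref{cl:basic}(1), $a_r\sim b_h$ for some $h\ne r$. So $x_r\not\sim a_{r+1}$ by Lemma~\ref{lem:cross}(e). The vertex $a_{r+1}$ has at least $k$ neighbors, all in $T_1\cup\cdots\cup T_k$ by Claim~\ref{cl:basic}(2). Hence it has a neighbor $v\in T_{r-1}\setminus\{x_r\}$. Every vertex of $T_{r-1}$ has a neighbor in $A$, and $r$ is the only index below $r+1$ in the order $<_{r-1}$. By Claim~\ref{cl:basic}(4), only one vertex of $T_{r-1}$ comes after $v$. Thus $v=b_{r-1}$, which proves $(*)$.

Suppose now that $G$ has a removable edge. We show that some configuration has a segment of size two.

By Claim~\ref{cl:two}, there is a configuration $(C,x)$ with $d=k$ in which $a_1$ and $b_k$ are the only neighbors of $x_1$ outside $N_G[x]$. We take the one constructed in that proof, where $x=q$, $x_1=p$, $a_1=w'$ and $b_k=w$. The other neighbors of $w$ and $w'$ on $C$ are their predecessors on $Z$, which are not adjacent to $q$. So $|S_1|,|S_k|\ge 2$. The $k-1$ vertices of $A\setminus\{a_1\}$ are then non-neighbors of $x_1$. By Claim~\ref{cl:basic}(1), all other vertices of $I_A$ are adjacent to $x_1$. This and its mirror image give
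\[
I_A\subseteq A\cup\{x,b_k\}\qquad\text{and}\qquad I_B\subseteq B\cup\{x,a_1\}.
\]
In particular, $a_k\notin I_B$.

If $b_k\notin I_A$, then every $T_s$ avoids $I_A$, and $(*)$ applies with $r=k$ by Claim~\ref{cl:basic}(4). Suppose that $b_k\in I_A$. Then $a_k\not\sim b_k$, and since $a_k$ has two neighbors in $B$, we have $a_k\sim b_r$ for some $r\notin\{1,k\}$. Thus $a_r\ne b_r$, and so $a_r\notin I_B$. Every $T_s$ with $s\ne k$ avoids $I_A$, as does $T_k\setminus\{b_k,x_1\}$. Also $a_{r+1}\ne a_1$, so $a_{r+1}$ is adjacent to neither $b_k$ nor $x_1$. By Claim~\ref{cl:basic}(4), $(*)$ applies again.

In both cases, $a_{r+1}\sim b_{r-1}$ for some $r$. As $B$ is independent, $|S_{r+1}|\ge 2$. By Claim~\ref{cl:basic}(3), $a_{r+1}^+\sim a_j$ for some $j\ne r+1$, and Lemma~\ref{lem:cross}(d) forces $j=r$. Hence
\[
C'=a_{r+1}^+\oC x_r\,x\,x_{r+1}\iC a_r\,a_{r+1}^+
\]
is a longest cycle that misses $a_{r+1}$. It contains the path $b_{r-1}x_rxx_{r+1}$, both of whose ends are adjacent to $a_{r+1}$. So $\{x_r,x\}$ is a segment of the configuration $(C',a_{r+1})$.

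Now let $(C,x)$ be any configuration with a segment of size two, say $S_1=\{a_1,b_1\}$. Replacing $S_1$ by $x$ shows that $a_1b_1$ is removable. By Claim~\ref{cl:two}, $b_1$ has exactly two neighbors outside $N_G[a_1]$. By Claim~\ref{cl:basic}(3), one of them is $x_2$, and $x_2\notin I_A$. As $I_A$ meets $N_G[a_1]$ only in $a_1$, it follows that
\begin{equation}\label{eq:b1}
\text{$b_1$ has at most two neighbors in $I_A$.}
\end{equation}
By Claim~\ref{cl:basic}(1), $|I_A|\le k+1$. Hence $d=k$ and $I_A=A\cup\{x\}$, and symmetrically $I_B=B\cup\{x\}$. By Claim~\ref{cl:basic}(2) and (4) and since $\delta(G)\ge k$, each $a_i$ has exactly one neighbor in each $T_s$. Thus $(*)$ applies whenever $a_r\notin B$.

Taking $r=1$ gives $a_2\sim b_k$. So $a_2\notin B$, and taking $r=2$ gives $a_3\sim b_1$. Since $T_1=\{b_1,x_2\}$, Claim~\ref{cl:basic}(4) shows that $a_2$ is the only neighbor of $x_2$ in $A$. Therefore $b_1$ is adjacent to the other $k-1\ge 3$ vertices of $A$, contradicting~\eqref{eq:b1}.
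\end{proof}

For the rest of the proof, fix a configuration $(C,x)$.

\begin{CLA}\label{cl:second}
If $|S_i|\ge 2$, then $|S_i|\ge 3$ and $a_i^{++}\in I_A$.
\end{CLA}

\begin{proof}
If $|S_i|=2$, then $a_ib_i$ is removable, contrary to Claim~\ref{cl:none}. So $a_i^{++}\in S_i$. If $a_i^{++}\notin I_A$, then $a_i^{++}\sim a_j$ for some $j\ne i$ by Claim~\ref{cl:basic}(1). The cycle $a_i^{++}\oC x_j\,x\,x_i\iC a_j\,a_i^{++}$ then shows that $a_ia_i^+$ is removable, again a contradiction.
\end{proof}

\begin{CLA}\label{cl:count}
For every $v\in V(C)$, we have $v\in I_B$ or $v^+\in I_A$.
\end{CLA}

\begin{proof}
Suppose that $v\notin I_B$ and $v^+\notin I_A$. Then $v\notin B$ and $v^+\notin A$, so $v$ and $v^+$ lie in the same segment $S_s$. For $i\ne s$, let
\[
\sigma_i=|(S_i\cap I_A)\setminus N_G(v^+)|+|(S_i\cap I_B)\setminus N_G(v)| .
\]
We show that $\sigma_i\ge 2$. This is clear if $v^+\not\sim a_i$ and $v\not\sim b_i$. Otherwise, after reversing the orientation if necessary, we may assume that $v\sim b_i$. Then $v^+\not\sim a_i$ by Lemma~\ref{lem:cross}(d).

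By Claim~\ref{cl:basic}(1), $v^+\sim a_j$ for some $j\ne s$, and $i<_s j$ by Lemma~\ref{lem:cross}(d). If $a_i=b_i$, then $v\sim a_i$, so $v\in T_s$, and Lemma~\ref{lem:cross}(b) gives the contradiction $j\le_s i$. Hence $|S_i|\ge 2$, and $a_i^{++}\in S_i\cap I_A$ by Claim~\ref{cl:second}. If $v^+\sim a_i^{++}$, then the cycle
\[
v^+\oC x_i\,x\,x_{i+1}\oC v\,b_i\iC a_i^{++}\,v^+
\]
shows that $a_ia_i^+$ is removable, contrary to Claim~\ref{cl:none}. So $v^+$ is adjacent to neither $a_i$ nor $a_i^{++}$, and $\sigma_i\ge 2$.

The vertex $x$ lies in $I_A\cap I_B$ and is adjacent to neither $v$ nor $v^+$. By Claim~\ref{cl:basic}(1),
\[
2(k-1)\ \ge\ |I_A\setminus N_G(v^+)|+|I_B\setminus N_G(v)|\ \ge\ 2+\sum_{i\ne s}\sigma_i\ \ge\ 2d\ \ge\ 2k,
\]
a contradiction.
\end{proof}

By Claim~\ref{cl:count}, the map $v\mapsto v^+$ sends $V(C)\setminus I_B$ into $V(C)\cap I_A$. Thus $|V(C)\cap I_A|+|V(C)\cap I_B|\ge \ell$. By Claim~\ref{cl:basic}(2), each of the $n-\ell$ vertices outside $C$ belongs to both $I_A$ and $I_B$. Therefore
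\[
2\alpha(G)\ \ge\ |I_A|+|I_B|\ \ge\ \ell+2(n-\ell)\ =\ 2n-\ell .
\]
This is~\eqref{eq:goal}, and both theorems follow. \qed

\begin{thebibliography}{99}

\bibitem{Ai}
A.~Ainouche.
An improvement of Fraisse's sufficient condition for hamiltonian graphs.
\emph{J. Graph Theory}, 16:529--543, 1992.

\bibitem{BBS}
D.~Bauer, H.~J. Broersma, and E.~Schmeichel.
Toughness in graphs---a survey.
\emph{Graphs Combin.}, 22:1--35, 2006.

\bibitem{BBHV}
D.~Bauer, H.~J. Broersma, J.~van den Heuvel, and H.~J. Veldman.
Long cycles in graphs with prescribed toughness and minimum degree.
\emph{Discrete Math.}, 141:1--10, 1995.

\bibitem{BBV}
D.~Bauer, H.~J. Broersma, and H.~J. Veldman.
Not every 2-tough graph is Hamiltonian.
\emph{Discrete Appl. Math.}, 99:317--321, 2000.

\bibitem{BJ}
A.~Bigalke and H.~A. Jung.
\"Uber Hamiltonsche Kreise und unabh\"angige Ecken in Graphen.
\emph{Monatsh. Math.}, 88:195--210, 1979.

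\bibitem{Ch}
V.~Chv\'atal.
Tough graphs and Hamiltonian circuits.
\emph{Discrete Math.}, 5:215--228, 1973.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s.
A note on Hamiltonian circuits.
\emph{Discrete Math.}, 2:111--113, 1972.

\bibitem{HWS}
Z.~Hu, J.~Wang, and C.~Shen.
A Fan-type condition for cycles in 1-tough and $k$-connected $(P_2\cup kP_1)$-free graphs.
\emph{Appl. Math. Comput.}, 494:129300, 2025.

\bibitem{LBZ}
B.~Li, H.~J. Broersma, and S.~Zhang.
Forbidden subgraphs for hamiltonicity of 1-tough graphs.
\emph{Discuss. Math. Graph Theory}, 36:915--929, 2016.

\bibitem{OS}
K.~Ota and M.~Sanka.
Some conditions for hamiltonian cycles in 1-tough $(K_2\cup kK_1)$-free graphs.
\emph{Discrete Math.}, 347(3), 2024.

\bibitem{Sa}
M.~Sanka.
On hamiltonian cycles of 1-tough $(P_2\cup kP_1)$-free graphs.
arXiv:2605.19508, 2026.

\bibitem{Shan}
S.~Shan.
An Ore-type condition for hamiltonicity in tough graphs.
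arXiv:2103.05146, 2021.

\bibitem{SS}
L.~Shi and S.~Shan.
A note on hamiltonian cycles in 4-tough $(P_2\cup kP_1)$-free graphs.
\emph{Discrete Math.}, 345, 2022.

\bibitem{XLZ}
L.~Xu, C.~Li, and B.~Zhou.
Hamiltonicity of 1-tough $(P_2\cup kP_1)$-free graphs.
\emph{Discrete Math.}, 347:113755, 2024.

\end{thebibliography}

\end{document}
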